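\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Unoriented Heegaard splittings with stable genus $p+q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $p,q\ge2$ we construct infinitely many closed hyperbolic $3$-manifolds with Heegaard surfaces of genera $p$ and $q$ whose smallest common stabilization, as unoriented surfaces, has genus exactly $p+q-1$. In particular, for each $n\ge2$ there are two minimal genus Heegaard surfaces of genus $n$ that need exactly $n-1$ stabilizations to become isotopic. Bachman announced examples needing at least $n-3$, and the best previously proved number was $n/2$.
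\end{abstract}

\maketitle

\section{Introduction}

By the Reidemeister--Singer theorem, two Heegaard surfaces of a closed orientable $3$-manifold have a common stabilization. Their \emph{stable genus} is the least genus of one. In this paper surfaces are unoriented, so an isotopy need not respect any labelling of the two handlebodies. A lower bound in this sense also holds for both choices of labelling.

\subsection*{Previous results}
Bachman \cite[Theorem 1]{B1} announced that for each $n>5$ some closed $3$-manifold has two unoriented genus $n$ splittings that need at least $n-3$ stabilizations to become equivalent. The detailed account \cite{B2} (see also \cite{B3}) proves $\frac12n-3$ in this setting, and $n-4$ for manifolds with torus boundary. Johnson \cite{J1} found splittings of genera $2k-1$ and $2k$ with stable genus $3k-1$. Takao \cite{Ta} refined this to two splittings of genus $n=2k$ of a connected sum with stable genus $3k$, so that $n/2$ stabilizations are needed. To my knowledge this is the best proved result for unoriented splittings of closed manifolds.

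Hass, Thompson and Thurston \cite{HTT} found genus $n$ splittings that need $n$ stabilizations in the \emph{oriented} sense. Their two splittings are the same surface with its sides exchanged, so they give no bound here. In the other direction, Johnson's preprint \cite{J2} bounds the stable genus of splittings of genera $p$ and $q$ above by $\frac32p+2q-1$.

\subsection*{New results}

\begin{thm}\label{main}
For all integers $p,q\ge2$ there are infinitely many closed orientable hyperbolic $3$-manifolds that have Heegaard surfaces of genera $p$ and $q$ with unoriented stable genus exactly $p+q-1$. These manifolds have Heegaard genus $\min(p,q)$.
\end{thm}

\begin{cor}
For each $n\ge2$, infinitely many closed hyperbolic $3$-manifolds have two minimal genus Heegaard surfaces of genus $n$ that become isotopic after $n-1$ stabilizations and no fewer.
\end{cor}

This raises the known unoriented stable genus from $3n/2$ to $2n-1$, and it exceeds the $2n-3$ announced in \cite{B1}. We do not decide whether an unoriented stable genus can be $p+q$ or more.

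\subsection*{Method and credits}
The manifolds are long surgeries on a link modelled on a $p\times q$ grid. Sweeping the grid along its rows or along its columns gives the two splittings. A common stabilization of genus $G$ gives a disc of surfaces whose areas are bounded independently of the surgery. Each such surface divides the link components into two classes, and the linking matrix between the classes has rank at most $G$. A winding number argument finds a surface in the disc that cuts across both the rows and the columns, which forces $G\ge p+q-1$.

Bounding stable genus with two-parameter families of bounded area is the idea of \cite{HTT}. We obtain such families by min-max, as Colding, Gabai and Ketover do in \cite{CGK}. Studying Heegaard surfaces of Dehn fillings through the Gromov--Thurston metrics (see \cite{BH}) goes back to Moriah and Rubinstein \cite{MR}. Our links are chainmail links in the sense of Polyak (see \cite{Ag}). The rank across a cut is the cut-rank of graph theory \cite{OS}. Our sweeps and our use of rows and columns are modelled on zero forcing and on the standard lower bound for the tree-width of a grid.

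\subsection*{Results quoted}
We use K\"onig's theorem that in a bipartite graph the largest matching and the smallest vertex cover have the same size. We also use the following.

\begin{itemize}
\item[(A)] \cite{Me} A link with a connected, reduced, prime alternating diagram is a torus link or is hyperbolic.
\item[(B)] \cite{Th} Dehn fillings of a cusped finite-volume hyperbolic manifold $X$ along sufficiently long slopes are hyperbolic. Their volumes are less than $\vol X$ and tend to $\vol X$ as all the slopes get long.
\item[(C)] \cite{ST} Every Heegaard surface of a handlebody is obtained from the boundary-parallel one by stabilizations.
\item[(D)] (Simon--Smith min-max with Ketover's genus bound \cite{K}, as stated in \cite[Theorem 2.1]{CGK}.) Let $S_z$, $z\in I^k=[0,1]^k$, be a smooth family of embedded closed orientable genus $G$ surfaces in a closed orientable Riemannian $3$-manifold $M$. Put $W=\inf\max_z\area\psi_z(S_z)$, the infimum being over smooth families $\psi_z\in\mathrm{Diff}_0(M)$ with $\psi_z=\mathrm{id}$ for $z\in\partial I^k$. If $W>\max_{z\in\partial I^k}\area S_z$, then $W=\sum n_i\area(E_i)$ for positive integers $n_i$ and closed embedded minimal surfaces $E_i$ with
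\[
\sum_{E_i\text{ orientable}}n_i\,g(E_i)+\frac12\sum_{E_i\text{ nonorientable}}n_i\,(g(E_i)-1)\le G .
\]
Here $g$ is the genus or the number of cross-caps.
\end{itemize}

\section{A graph and two combinatorial lemmas}

Fix $p,q\ge2$. A \emph{site} is a pair $(i,j)$ with $1\le i\le p$ and $1\le j\le q$. Only the two sites $(1,1)$ and $(p,q)$ are called \emph{corners}.

Define a plane graph $\Delta$ as follows. For each site take a path with three vertices $a_{ij},b_{ij},d_{ij}$, drawn as the segment from $a_{ij}=(2j-1,2i-1)$ to $d_{ij}=(2j,2i)$. Whenever both ends exist, add the straight edges
\[
d_{ij}a_{i,j+1}\ \ (\text{row edge}),\qquad d_{ij}a_{i+1,j}\ \ (\text{column edge}),\qquad d_{ij}a_{i+1,j+1}\ \ (\text{diagonal edge}).
\]
The sites $(i,\cdot)$ and the row edges between them form a path, \emph{row $i$}. The sites $(\cdot,j)$ and the column edges between them form a path, \emph{column $j$}.

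A \emph{colouring} of a graph is any map $\eps$ from its vertices to $\{\pm1\}$. An edge is \emph{mixed} if its ends have different colours. Let $\nu(\eps)$ be the largest number of pairwise disjoint mixed edges. For a colouring of $\Delta$ put
\[
s_{ij}(\eps)=\tfrac12\bigl(\eps(a_{ij})+\eps(b_{ij})\bigr)\in\{-1,0,1\}.
\]
For a real $p\times q$ matrix $x$ put
\[
F_+(x)=\max_j\min_i x_{ij},\qquad F_-(x)=\max_j\min_i(-x_{ij}).
\]
The sign of $F_\pm(x)$ depends only on the signs of the entries of $x$.

\begin{lem}\label{grid}
If a colouring $\eps$ of $\Delta$ has $F_+(s(\eps))=F_-(s(\eps))=0$, then $\nu(\eps)\ge p+q-1$.
\end{lem}

\begin{proof}
The hypothesis says two things:
\begin{enumerate}
\item[(i)] on no column is $s$ identically $1$ or identically $-1$;
\item[(ii)] $s\ge0$ on some column, and $s\le0$ on some column.
\end{enumerate}
Let $k$ be the smaller of the indices of the two columns in (ii), which may coincide. By K\"onig's theorem there is a set $U$ of $\nu(\eps)$ vertices meeting every mixed edge. Thus $\eps$ is constant along any path that avoids $U$. Put
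\[
\mathcal A=\{(i,j): j\ge k,\ a_{ij}\in U\text{ or }b_{ij}\in U\},\qquad
\mathcal D=\{(i,j): j\ge k,\ d_{ij}\in U\}.
\]
By (i) every column contains a mixed edge, so
\begin{equation}\label{count}
|U|\ge k-1+|\mathcal A|+|\mathcal D|.
\end{equation}

\emph{Claim 1. For each $i<p$, either $\mathcal D$ meets row $i$, or $\mathcal A$ contains a vertical pair $(i,j),(i+1,j)$.}

Suppose not. For each $j\ge k$ choose $i'\in\{i,i+1\}$ with $(i',j)\notin\mathcal A$. For either value of $i'$, the vertices $a_{i'j},b_{i'j},d_{ij}$ span a connected subgraph that avoids $U$, so $s_{i'j}=\eps(d_{ij})$. If $j>k$, then $a_{i'j}$ is also adjacent to $d_{i,j-1}\notin U$, so $\eps(d_{ij})=\eps(d_{i,j-1})$. Hence $s$ takes the nonzero value $\eps(d_{ik})$ somewhere in every column $j\ge k$. This contradicts (ii).

\emph{Claim 2. For each $j\ge k$, either $\mathcal A$ meets column $j$, or $\mathcal D$ contains a horizontal pair $(i,j-1),(i,j)$.}

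By (i) and (ii) some $s_{ik}$ is $0$. The edge $a_{ik}b_{ik}$ is then mixed, so $\mathcal A$ meets column $k$. Suppose the claim fails for some $j>k$. Then for each $i<p$ one of the paths
\[
a_{ij},\,d_{i,j-1},\,a_{i+1,j}\qquad\text{and}\qquad a_{ij},\,b_{ij},\,d_{ij},\,a_{i+1,j}
\]
avoids $U$. So do all the edges $a_{ij}b_{ij}$ in column $j$. All the $a_{ij}$ and $b_{ij}$ in that column therefore have the same colour, contradicting (i).

Now $|\mathcal A|$ is at least the number of columns it meets plus the number of its vertical pairs. Likewise $|\mathcal D|$ is at least the number of rows it meets plus the number of its horizontal pairs. The claims give $|\mathcal A|+|\mathcal D|\ge(p-1)+(q-k+1)$, and \eqref{count} finishes the proof.
\end{proof}

Let $\Delta_0$ be $\Delta$ with the vertices $a_{11},b_{11},b_{pq},d_{pq}$ deleted. Each corner site is now a single vertex, $d_{11}$ or $a_{pq}$, which we call a \emph{corner vertex}. Let $\Gamma$ be obtained from $\Delta_0$ by subdividing each remaining edge $b_{ij}d_{ij}$ with a vertex $c_{ij}$. We speak of the sites, rows and columns of $\Gamma$ as well.

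Give the diagonal edges of $\Gamma$ the distinct weights $2^{2^0},2^{2^1},2^{2^2},\dots$ in any order, and give all other edges weight $1$. Let $\Lambda$ be a symmetric matrix indexed by the vertices of $\Gamma$ such that, for $u\ne v$, the entry $\Lambda_{uv}$ is plus or minus the weight of $uv$ if $uv$ is an edge, and is $0$ otherwise. For a colouring $\eps$ of $\Gamma$, let $\rho(\eps)$ be the rank of the submatrix of $\Lambda$ with rows $\eps^{-1}(1)$ and columns $\eps^{-1}(-1)$.

\begin{lem}\label{rank}
Every colouring $\eps$ of $\Gamma$ satisfies $\nu(\eps|_{\Delta_0})\le\rho(\eps)$.
\end{lem}

\begin{proof}
Take $m$ disjoint mixed edges of $\Delta_0$. If $b_{ij}d_{ij}$ is among them, exactly one of its two halves is mixed in $\Gamma$; replace it by that half. We get $m$ disjoint mixed edges of $\Gamma$. Let $\Gamma'$ consist of their $2m$ ends and all mixed edges of $\Gamma$ between these ends. Each $c_{ij}$ in $\Gamma'$ has degree one in $\Gamma'$.

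The non-diagonal edges of $\Gamma'$ form a forest. Indeed, a cycle in $\Gamma'$ contains no $c_{ij}$, hence no $b_{ij}$. A cycle with no diagonal edge would thus consist of row and column edges, and these all have slope $-1$.

A forest has at most one perfect matching, so a perfect matching of $\Gamma'$ is determined by its set of diagonal edges. The $m\times m$ minor of $\Lambda$ between the two colour classes of $\Gamma'$ is a signed sum, over these matchings, of products of weights. It is therefore a nonempty signed sum of distinct powers of $2$, and is not zero.
\end{proof}

\section{The manifolds and their splittings}\label{splittings}

Regard $\Gamma$ as lying in $S^2\subset S^3$. For each vertex $v$ let $L_v$ be the boundary of a thin disc neighbourhood in $S^2$ of the half-edges at $v$. At the midpoint of each edge $uv$ of weight $w$, clasp $L_u$ and $L_v$ with $2w$ crossings, so that the whole diagram alternates. Equivalently, $L=\bigcup L_v$ is the alternating link whose Tait graph is $\Gamma$ with each edge of weight $w$ replaced by $2w$ parallel edges. Orient $L$ arbitrarily. Its linking matrix is a matrix $\Lambda$ as above.

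The graph $\Gamma$ is the union of the $2(p-1)(q-1)$ hexagons on the two sides of its diagonal edges. They can be ordered so that each after the first shares an edge with an earlier one. So $\Gamma$ is $2$-connected, and the diagram is connected, reduced and prime. Some pairs of components have linking number zero and others do not, so $L$ is not a torus link. By (A), $X=S^3\setminus L$ is hyperbolic.

Let $M$ be obtained by Dehn surgery on $L$, with \emph{integer coefficients at all non-corner vertices} and arbitrary coefficients at the two corner vertices.

\subsection*{Cuts}
A \emph{cut} is a simple closed curve in $S^2$ meeting $\Gamma$ only in vertices, with one side called \emph{behind} and the other \emph{ahead}, and with a sign at each vertex on the curve. The curve suspends to a sphere in $S^3$ that meets $L_v$ twice for each $v$ on the cut and misses the other components. Let $B$ be the ball behind this sphere. Let $N_v$ be thin tubular neighbourhoods of the $L_v$, meeting the sphere in meridian discs.

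Add to $B$ the $N_v$ of the positive vertices of the cut, remove those of the negative vertices, and round corners. The boundary of the resulting region lies in $X$, so the region determines a region $A\subset M$. We use four moves on cuts.

\smallskip
\emph{Cross.} Push an arc of the cut between consecutive vertices $u,v$ forward across an edge $uv$ parallel to that arc. The sphere passes a two-string braid, so $\partial A$ changes by an isotopy in $X$.

\smallskip
\emph{Slide.} Suppose that $u$ is positive, that $uv$ is the only edge at $u$ lying ahead, that $uv$ has weight $1$, and that $v$ is not on the cut. Move the cut along $uv$ from $u$ to $v$, and make $v$ negative. The region added to $A$ is a ball minus neighbourhoods of two clasped arcs. This is the exterior $T^2\times I$ of the Hopf link minus a neighbourhood of a vertical arc. It is thus a product $(\text{one-holed torus})\times I$ between the old and new parts of $\partial A$. Again $\partial A$ changes by an isotopy in $X$.

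\smallskip
\emph{Flip.} Change a non-corner vertex $v$ from negative to positive. This adds the surgery solid torus at $v$ to $A$ along an annulus whose core is a meridian $\mu_v$ of $L_v$. The surgery is integral, so $\mu_v$ is a longitude of that solid torus. Hence $A$ changes by an isotopy in $M$.

\smallskip
\emph{Drop.} If $v$ is positive and has no edge ahead, push the cut forward off $v$. The arc of $L_v$ ahead of the sphere is boundary-parallel, and the move adds a thickened disc of parallelism to $A$. So the old complement of $A$ is the new complement with a $1$-handle attached.

\smallskip
Suppose a cut has $m$ vertices, all positive, and no edge behind. Then $A$ is a boundary connected sum of $m$ surgery solid tori, so it is a genus $m$ handlebody. Its spine consists of their cores, joined by a star that runs in the face of $\Gamma$ behind the cut. In the same way, if all vertices are negative and no edge is ahead, then the complement of $A$ is a handlebody.

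\subsection*{The row sweep}
Start with the cut through the first vertices $d_{11},a_{21},\dots,a_{p1}$ of the rows, all positive, with a disc in the outer face behind it. The cut will always have one vertex on each row. To \emph{advance} a row is to slide its vertex along the next edge of the row, and then flip the new vertex unless it is the last one in the row. For $j=1,\dots,q$ do the following.
\begin{enumerate}
\item For $i=1,\dots,p$ in turn: advance row $i$ until it reaches the last vertex of site $(i,j)$; then, if $i<p$, cross the column edge $d_{ij}a_{i+1,j}$.
\item If $j<q$, for $i=p,\dots,1$ in turn: advance row $i$ to $a_{i,j+1}$; then, if $i>1$, cross the diagonal edge $d_{i-1,j}a_{i,j+1}$.
\end{enumerate}
The edges between two adjacent rows are crossed in their planar order, and the cut leaves a vertex only when its other edges are behind. No corner vertex is flipped, because $d_{11}$ is first in its row and $a_{pq}$ is last in its row. So all moves are legal.

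At the end all vertices of the cut are negative and no edge is ahead. Hence the initial handlebody $H_{\rm row}$ has handlebody complement, and $\Sigma_{\rm row}=\partial H_{\rm row}$ is a Heegaard surface of genus $p$.

Exchanging rows and columns gives the \emph{column sweep}. It starts from $d_{11},a_{12},\dots,a_{1q}$ and gives a Heegaard surface $\Sigma_{\rm col}=\partial H_{\rm col}$ of genus $q$.

\begin{pro}\label{upper}
$\Sigma_{\rm row}$ and $\Sigma_{\rm col}$ have a common stabilization of genus $p+q-1$.
\end{pro}

\begin{proof}
Take the cut through $a_{p1},\dots,a_{21},d_{11},a_{12},\dots,a_{1q}$, all positive, with a disc in the outer face behind it. It gives a handlebody $H_*$ of genus $p+q-1$. Run the row sweep from this cut with one change: instead of advancing row $1$ from $d_{1j}$ to $a_{1,j+1}$, which is already on the cut, cross the edge $d_{1j}a_{1,j+1}$ and drop $d_{1j}$. The final cut is the same as before. So the complement of $H_*$ is a handlebody with $q-1$ one-handles attached, and $\partial H_*$ is a Heegaard surface.

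The spine of $H_*$ contains that of $H_{\rm row}$, so $H_*$ is obtained from a collared copy of $H_{\rm row}$ by attaching $1$-handles. Thus $\partial H_*$ is a Heegaard surface of the handlebody complementary to $H_{\rm row}$. By (C) it is a stabilization of $\Sigma_{\rm row}$. The same argument applies to $\Sigma_{\rm col}$.
\end{proof}

\section{Area bounds independent of the surgery}

\subsection*{The metric}
Give $X$ its complete hyperbolic metric. After changing the metric by an isotopy, we may assume that slight enlargements of the $N_v\setminus L_v$ are horospherical cusp neighbourhoods in which the meridian circles are closed horocycles. Inside them choose smaller cusp neighbourhoods $T_v\times[0,\infty)$, where the second coordinate is distance from the boundary. Choose them to miss the finitely many isotopies given by the crosses and slides of the two sweeps. Write $T_v^t=T_v\times\{t\}$.

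Form $M$ by cutting the cusps off along the tori $T_v^1$ and attaching solid tori. For $0\le t\le1$ let $V_v^t\subset M$ be the solid torus bounded by $T^t_v$. We call $V_v^0$ the \emph{tube} of $v$ and $K_v=T_v\times(0,1)$ its \emph{collar}.

We extend the metric over $V_v^1$. Let $\ell$ be the length of the filling slope on $T_v^1$, and define $R$ by $\pi e^R=\ell$. Write the flat metric of $T_v^1$ as $\frac14e^{2R}(d\theta^2+dy^2)$, where the filling slope is a $\theta$-circle of period $2\pi$. Fix a smooth function $\xi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$. On $V^1_v$ use the metric
\[
dr^2+h_-(r)^2d\theta^2+h_+(r)^2dy^2,\qquad h_\pm(r)=\tfrac12\bigl(e^r\pm\xi(r-R)e^{-r}\bigr),\qquad 0\le r\le R.
\]
This is a hyperbolic tube for $r\le R-1$ and is the cusp metric near $r=R$. Its sectional curvatures lie between the least and greatest of $-h_\pm''/h_\pm$ and $-h_+'h_-'/(h_+h_-)$, which are all $-1+O(e^{-2R})$.

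So there is an $\ell_0$ such that $M$ has curvature at most $-\frac12$ whenever all filling slopes have length at least $\ell_0$. We assume this from now on. Outside the $V_v^1$ the metric does not depend on the surgery. Since $h_\pm\le e^r$, we also have:
\begin{equation}\label{decay}
\text{lengths on the torus of radius $r$ are at most $2e^{r-R}$ times those on $T_v^1$.}
\end{equation}

\begin{lem}\label{minmax}
Let $S_z$, $z\in I^k$, be a smooth family of genus $G$ Heegaard surfaces in $M$. Suppose $C>8\pi G$ and $\area S_z<C$ for $z\in\partial I^k$. Then the family can be replaced by a family $\psi_z(S_z)$ as in {\rm(D)} in which all areas are less than $C$.
\end{lem}

\begin{proof}
By the Gauss equation and Gauss--Bonnet, a closed minimal surface $E\subset M$ has area at most $-4\pi\chi(E)$. If $W\ge C$, then (D) applies and gives $W\le8\pi G$, a contradiction.
\end{proof}

\subsection*{Sweepouts}
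A \emph{sweepout} of an ordered Heegaard splitting $M=H\cup H'$ is a smooth family of maps $\Psi_t\colon M\to M$, $0\le t\le1$, such that:
\begin{itemize}
\item $\Psi_t$ is a diffeomorphism isotopic to the identity for $0<t<1$;
\item $d\Psi_0$ has rank at most $1$ near $H$, and $d\Psi_1$ has rank at most $1$ near $H'$.
\end{itemize}

The ends of a sweepout come from the following standard collapse. Let $\Theta\subset M$ be a smooth graph whose edges are straight in a chart about each vertex, and let $\eta>0$ be small. Scale by a factor $r\in[0,1]$ the normal discs of radius $2\eta$ of the edges, away from balls of radius $O(\eta)$ about the vertices. Then scale larger balls of radius $O(\eta)$ about the vertices by $r$. Cut both maps off at scale $\eta$. The resulting maps $\kappa_r\colon M\to M$ are supported near $\Theta$, are diffeomorphisms for $r>0$, and have Lipschitz constants bounded independently of $\eta$. Also $\kappa_1=\mathrm{id}$, and $d\kappa_0$ has rank at most $1$ within distance $2\eta$ of $\Theta$. They carry the boundary of a regular neighbourhood of thickness $\eta$ through surfaces of area $O(\eta)$.

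It follows that every splitting has a sweepout. It also follows that every handlebody $H$ has a smooth family $\lambda_r\colon H\to H$, $0\le r\le1$, such that $\lambda_1=\mathrm{id}$, $\lambda_r$ is an embedding for $r>0$, and $d\lambda_0$ has rank at most $1$.

\begin{pro}\label{sweep}
There is a constant $C_0$, independent of the surgery, with the following property. For every $G\ge p$, the genus $G$ stabilization $M=H\cup H'$ of $\Sigma_{\rm row}$ has a sweepout $\Psi$ such that:
\begin{enumerate}
\item $\area\Psi_t(\partial H)<C_0$ for all $t$;
\item for $t\le\frac12$, $\Psi_t(H)$ misses the tubes of column $q$;
\item for $t\ge\frac12$, $\Psi_t(H')$ misses the tubes of column $1$.
\end{enumerate}
The same holds for $\Sigma_{\rm col}$ and $G\ge q$, with rows $p$ and $1$ in place of columns $q$ and $1$.
\end{pro}

\begin{proof}
First let $G=p$. Follow the row sweep, extended to an ambient isotopy. Let time $\frac12$ be the end of step (1) for $j=1$. Up to then the cut has not reached column $q$. From then on every vertex of column $1$ is positive or behind the cut. Crosses and slides are fixed isotopies outside the tubes, so their areas do not depend on the surgery.

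Consider a flip at $v$. Translation along $\mu_v$ extends to an isometric circle action on $V_v^1$. It is free because $\mu_v$ is a longitude. The quotient is a disc with polar coordinates $(r,\vartheta)$, where $\vartheta$ is the linear coordinate on $T_v/\mu_v$. The moving annulus is the preimage of an arc that moves across a larger disc. Identify this larger disc with a fixed one by reparametrizing $r$ inside $V_v^1$. Use a fixed isotopy of arcs that meet the inner disc in straight chords.

The part of the surface outside $V_v^1$ then does not depend on the surgery. Along a chord, $r$ has at most two monotone pieces and $\vartheta$ varies by at most $\pi$. By \eqref{decay}, the part inside $V_v^1$ has area at most
\[
2\int_0^R2e^{r-R}|\mu_v|\,dr+4\area T_v^1\le4|\mu_v|+4\area T_v^1,
\]
where $|\mu_v|$ is the length of $\mu_v$ on $T_v^1$.

It remains to collapse the handlebodies at the two ends. A fixed isotopy shrinks $H_{\rm row}$ to the union of its solid tori $V_v^1$ and a neighbourhood of the star. That neighbourhood can then be made as thin as we like, with bounded area. Next shrink each of these solid tori radially, leaving a thin neighbourhood of one radius to keep it attached to the star. By \eqref{decay} the shrinking tori have area at most $4\area T_v^1$. We reach an arbitrarily thin neighbourhood of the spine, and finish with $\kappa_r$. Treat the other end in the same way. This proves (1)--(3) for $G=p$.

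For $G>p$ keep $\Psi$, and stabilize with tiny handles near one point of $\partial H$. The rank conditions hold on neighbourhoods of $H$ and $H'$, and (2) and (3) are open conditions, so all of these persist. The maps $\Psi_t$ are uniformly Lipschitz, so small enough handles add less than $1$ to each area. The column case is the same.
\end{proof}

\subsection*{The choice of surgery}
Fix $C>\max\{C_0,8\pi(p+q)\}$. From now on we require that:
\begin{itemize}
\item[(S1)] every filling slope has length at least $\max\{\ell_0,2C\}$ on $T_v^1$;
\item[(S2)] at each corner vertex $v$, the filling slope has geometric intersection number at least $2$ with every slope of length less than $2C$ on $T_v^1$.
\end{itemize}
Condition (S2) excludes only the primitive vectors on finitely many lines in $H_1(T_v;\R)$. So both conditions can be met with all slopes arbitrarily long, and integral at the non-corner vertices. By (B) this gives infinitely many distinct closed hyperbolic manifolds $M$.

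\section{From surfaces to colourings}

In this section $S\subset M$ is a connected closed embedded surface of genus $G\ge1$ and area less than $C$, which divides $M$ into two closed sides $A^+$ and $A^-$.

Call $t\in(0,1)$ a \emph{good level} for $v$ if $S$ is transverse to $T_v^t$ and $S\cap T_v^t$ has total length less than $2C$. By Sard's theorem and the coarea formula, the good levels have measure greater than $\frac12$. A good level \emph{allows} the sign $\pm$ if the interior of $A^\pm$ contains an essential simple closed curve of $T_v^t$. If $S\cap T_v^t$ contains an essential curve, both signs are allowed. Otherwise $S\cap T_v^t$ lies in a disc, and the only allowed sign is that of the side containing the complement of the disc.

Let $t$ be a good level and $P$ a component of $S\cap V_v^t$. The class of $\partial P$ in $H_1(T_v^t)$ vanishes in $H_1(V_v^t)$, so it is a multiple of the filling slope. Its length is less than $2C$, and slopes are no shorter on $T_v^t$ than on $T_v^1$. So (S1) gives
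\begin{equation}\label{null}
[\partial P]=0\quad\text{in }H_1(T_v^t).
\end{equation}
Let $g_v(t)$ be the sum of the genera of the components of $S\cap V_v^t$.

\begin{lem}\label{genus}
For each vertex $v$ of $\Gamma$ choose a good level $t_v$ and a sign $\eps(v)$ that it allows. Then
\[
\rho(\eps)\le G-\sum_vg_v(t_v).
\]
\end{lem}

\begin{proof}
Write $T_v$ and $V_v$ for the chosen tori and solid tori. Let $Y$ be the closure of $M\setminus\bigcup V_v$, a copy of the exterior of $L$, and orient the $T_v$ as its boundary. Replace each component of each $S\cap V_v$ by an abstract connected planar surface with the same boundary. This gives a closed oriented surface $S'$ of genus $G'=G-\sum g_v(t_v)$.

Define $\varphi\colon S'\to Y$ to be the inclusion on $S\cap Y$. By \eqref{null}, and because $\pi_1T_v$ is abelian, it extends over each planar piece as a map into the corresponding $T_v$. The boundary of $A^+\cap Y$ consists of $S\cap Y$ and the surfaces $A^+\cap T_v$. So, with $S$ oriented as $\partial A^+$,
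\[
\varphi_*[S']=-\sum_v w_v[T_v]\quad\text{in }H_2(Y),
\]
where $w_v[T_v]$ is the class of the $2$-cycle in $T_v$ given by $A^+\cap T_v$ minus the images of the planar pieces.

We can arrange that $w_v=1$ when $\eps(v)=1$ and $w_v=0$ when $\eps(v)=-1$. If $S\cap T_v$ lies in a disc, map the planar pieces into that disc and compute $w_v$ at a point outside it. If $S\cap T_v$ contains an essential curve, insert into $\varphi$ along that curve annuli that run around $T_v$. This changes $w_v$ by any integer we like.

Let $\alpha_v\in H^1(Y;\R)$ be the basis dual to the meridians. For $u\ne v$, the class $\alpha_u$ takes the value $\lk(L_u,L_v)=\Lambda_{uv}$ on a longitude of $L_v$. Evaluating cup products on the boundary tori gives, up to one overall sign,
\[
\langle\alpha_u\smile\alpha_v,\varphi_*[S']\rangle=(w_u-w_v)\Lambda_{uv}.
\]
This skew matrix has rank $2\rho(\eps)$. The form it represents is pulled back from the cup product form on $H^1(S';\R)$, so its rank is at most $2G'$.
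\end{proof}

At a corner vertex, (S2) gives more. Say that a side $A^\pm$ \emph{carries} $V_v^t$ if $H_1(A^\pm\cap V_v^t)\to H_1(V_v^t)\cong\Z$ is onto.

\begin{lem}\label{corner}
Let $v$ be a corner vertex and $t$ a good level with $g_v(t)=0$. Then exactly one side carries $V_v^t$, and the level $t$ allows the sign of that side. The side is the same for all such $t$.
\end{lem}

\begin{proof}
Write $V=V_v^t$. By (S2), the essential curves of $S\cap\partial V$, if there are any, represent $\pm k\in\pi_1V=\Z$ for some $k\ge2$. If there are none, put $k=0$.

The map $H_2(V,\partial V)\to H_1(\partial V)$ is injective, so by \eqref{null} each component of $S\cap V$ separates $V$. The pieces into which $S$ cuts $V$ are therefore arranged in a tree. Attach a cone to each component of $S\cap V$. These components are planar, so their fundamental groups are generated by boundary curves, and the resulting space has fundamental group $\Z/k\Z$. By van Kampen's theorem this group is a free product with one factor for each piece, and each factor is a quotient of the fundamental group of its piece.

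Since $\Z/k\Z$ is cyclic and nontrivial, exactly one factor is nontrivial. The side containing that piece maps onto $\Z/k\Z$ and contains a loop representing $k$, so it carries $V$. Every loop in the other side of $V$ represents an element of $k\Z\ne\Z$, so that side does not.

If $k\ne0$, both signs are allowed. If $k=0$, the side with the allowed sign contains the complement of a disc in $\partial V$, so it is the one that carries $V$. Finally, a side that carries the smaller of two of the solid tori $V_v^t$ also carries the larger. With the uniqueness just proved, this gives the last statement.
\end{proof}

Call a side $A^\pm$ \emph{$\delta$-thin at $v$} if $\area(S\cap K_v)\le\delta$ and $\vol(A^\pm\cap K_v)\le\delta$. We fix $\delta\in(0,1)$, depending only on the collars, so that the two sides are never both $\delta$-thin at $v$, and so that
\begin{equation}\label{thin}
\text{if $A^\mp$ is $\delta$-thin at $v$, then some good level for $v$ allows $\pm$.}
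\end{equation}
To see that this is possible, fibre $K_v$ by meridian circles over $S^1\times(0,1)$, with its product probability measure. The circles that meet $S$ have measure $O(\delta)$, and so do those contained in $A^\mp$. For small $\delta$, more than half of the circles thus lie in the interior of $A^\pm$, and one of these lies at a good level.

Call a region of $M$ \emph{small} if its volume and the area of its boundary are both less than $\delta$.

\begin{pro}\label{functions}
Let $(S_z,A_z^+,A_z^-)$, $z\in I^k$, be a smooth family of surfaces as above. There is a continuous map $u=(u_{ij})\colon I^k\to\R^{p\times q}$ with the following properties.
\begin{enumerate}
\item[(a)] For each $z$ there is a colouring $\eps$ of $\Delta$ with $\nu(\eps)\le G$ and $s_{ij}(\eps)=\sign u_{ij}(z)$ for all sites.
\item[(b)] If all tubes of site $(i,j)$ lie in the interior of $A_z^\pm$, then $\pm u_{ij}(z)>0$.
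\item[(c)] If $A_z^\pm$ is small, then $F_\pm(u(z))<0$.
\end{enumerate}
\end{pro}

\begin{proof}
A good level stays good under a small change of $z$, and the intersections of the two sides with its solid torus change only by isotopy. So all the sets $O_v^\pm$ defined below are open.

For a non-corner vertex $v$, let $O_v^\pm$ be the set of $z$ at which some good level allows $\pm$. These two sets cover $I^k$. Let $Z_v^\pm$ be the set of $z$ at which $A_z^\mp$ is $\delta$-thin at $v$. The sets $Z_v^\pm$ are disjoint. They are closed, since area and volume in the open set $K_v$ are lower semicontinuous. By \eqref{thin}, $Z_v^\pm\subset O_v^\pm$. Urysohn's lemma therefore gives a continuous $u_v\colon I^k\to[-1,1]$ equal to $\pm1$ on $Z_v^\pm\cup(I^k\setminus O_v^\mp)$. In particular,
\begin{equation}\label{allowed}
u_v(z)>-1\ \Rightarrow\ z\in O_v^+,\qquad u_v(z)<1\ \Rightarrow\ z\in O_v^-.
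\end{equation}
For a non-corner site put $u_{ij}=u_{a_{ij}}+u_{b_{ij}}$.

For a corner site $(i,j)$ with vertex $v$, let $O_v^\pm$ be the set of $z$ at which $A_z^\pm$ carries $V_v^t$ for some good level $t$ with $g_v(t)=0$. By Lemma \ref{corner} these two open sets are disjoint. Choose a continuous $u_{ij}$ that is positive exactly on $O_v^+$ and negative exactly on $O_v^-$.

Property (b) is immediate. If $A_z^\pm$ is small, then $u_{ij}(z)=\mp2$ at every non-corner site. Every column has such a site, which proves (c).

To prove (a), fix $z$ and choose good levels and allowed signs as follows.
\begin{itemize}
\item At a non-corner site with $\pm u_{ij}(z)>0$, give both $a_{ij}$ and $b_{ij}$ the sign $\pm$. This is possible by \eqref{allowed}.
\item At a non-corner site with $u_{ij}(z)=0$, one summand is nonnegative and the other nonpositive. By \eqref{allowed} we can give $a_{ij}$ and $b_{ij}$ opposite signs.
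\item At a corner with $\pm u_{ij}(z)>0$, give its vertex the sign $\pm$, using Lemma \ref{corner}.
\item At all other vertices choose any good level and any sign it allows.
\end{itemize}
Let $m$ be the number of corners with $u_{ij}(z)=0$. By Lemma \ref{corner}, every good level at such a corner has $g_v(t)\ge1$. So Lemmas \ref{rank} and \ref{genus} give $\nu(\eps|_{\Delta_0})\le G-m$.

Now extend $\eps$ from $\Delta_0$ to $\Delta$. At a corner with $u_{ij}(z)\ne0$, give the two missing vertices the colour of the corner vertex. At a corner with $u_{ij}(z)=0$, colour them so that $a_{ij}b_{ij}$ is mixed and $b_{ij}d_{ij}$ is not. This adds exactly $m$ mixed edges, so $\nu(\eps)\le G$. By construction $s_{ij}(\eps)=\sign u_{ij}(z)$ at every site.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The stable genus}
By Proposition \ref{upper}, it suffices to show that $\Sigma_{\rm row}$ and $\Sigma_{\rm col}$ have no common stabilization of genus at most $G=p+q-2$. Suppose they have one. Then their genus $G$ stabilizations are isotopic.

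Let $M=H\cup H'$ and $M=J\cup J'$ be these stabilizations, with the sweepouts $\Psi$ and $\Phi$ of Proposition \ref{sweep}. After exchanging $J$ with $J'$ and reversing $\Phi$ if necessary, $H$ is isotopic to $J$. Apart from its area bound, we use only the following property of $\Phi$, which survives this reversal:
\begin{equation}\label{row}
\text{for each $t\in(0,1)$, all tubes of some row lie on one side of $\Phi_t(\partial J)$.}
\end{equation}

\emph{Step 1: a disc of surfaces.}
Choose an ambient isotopy $\iota_\tau$, $0\le\tau\le1$, with $\iota_0=\mathrm{id}$ and $\iota_1\Psi_{1/2}(H)=\Phi_{1/2}(J)$. Put $\omega=\Phi_{1/2}^{-1}\iota_1\Psi_{1/2}$, so that $\omega(H)=J$. Let $e_s$, $0\le s\le1$, be the concatenation of the three paths of maps
\[
\Psi_t\ \ (t\text{ from }0\text{ to }\tfrac12),\qquad
\iota_\tau\Psi_{1/2}\ \ (\tau\text{ from }0\text{ to }1),\qquad
\Phi_t\,\omega\ \ (t\text{ from }\tfrac12\text{ to }0).
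\]
The maps $e_s\lambda_r\colon H\to M$ are embeddings for $0<s<1$ and $r>0$. Their differentials have rank at most $1$ when $s\in\{0,1\}$ or $r=0$. So for small $\eta>0$, three sides of the square of handlebodies
\[
e_s\lambda_r(H),\qquad \eta\le s\le1-\eta,\quad \eta\le r\le1,
\]
consist of small handlebodies. The remaining side is $r=1$.

Do the same with $H'$, $J'$ and the second halves of the sweepouts, and take complements. Glue the two squares along their common path $\iota_\tau\Psi_{1/2}(H)$, and reparametrize to make the family smooth. We obtain a family of genus $G$ splittings $M=A_z^+\cup A_z^-$, $z\in I^2$. Its boundary consists of four consecutive arcs:
\begin{enumerate}
\item an arc $\gamma$ on which $A_z^+=\Psi_t(H)$, with $t$ running from near $0$ to near $1$;
\item an arc on which $A_z^-$ is small;
\item an arc on which $A_z^+=\Phi_t(J)$;
\item an arc on which $A_z^+$ is small.
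\end{enumerate}
All boundary surfaces have area less than $C$. By Lemma \ref{minmax} we may assume that all surfaces in the family do, without changing it on the boundary.

\emph{Step 2: a winding number.}
Take $u$ from Proposition \ref{functions} and put
\[
f=(f_+,f_-)=(F_+\circ u,\ F_-\circ u)\colon I^2\to\R^2 .
\]
If $f(z)=0$, then Proposition \ref{functions}(a) and Lemma \ref{grid} give $G\ge p+q-1$, which is false. So $f$ has no zero, and $f|_{\partial I^2}$ has winding number $0$ about the origin.

We now compute this winding number from Proposition \ref{functions}(b) and (c). On the part of $\gamma$ with $t\le\frac12$, column $q$ of $u$ is negative, so $f_->0$. On the part with $t\ge\frac12$, column $1$ is positive, so $f_+>0$. Hence $f(\gamma)$ misses the closed third quadrant, and along $\gamma$ the argument of $f$ has a continuous branch in $(-\pi/2,\pi)$.

On arc (2) we have $f_-<0$, and on arc (4) we have $f_+<0$. On arc (3), by \eqref{row}, some row of $u$ is entirely positive or entirely negative, so $f_-<0$ or $f_+<0$. Hence on these three arcs $f$ misses the closed first quadrant, and its argument has a continuous branch in $(\pi/2,2\pi)$.

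At the start of $\gamma$ we have $f_+<0<f_-$, and the two branches agree. At the end of $\gamma$ we have $f_-<0<f_+$, and they differ by $2\pi$. So the winding number is $\pm1$, a contradiction. The stable genus is therefore exactly $p+q-1$.

\subsection*{The Heegaard genus}
Let $G$ now be the Heegaard genus of $M$. Since $M$ is negatively curved, $2\le G$, and by Section \ref{splittings}, $G\le\min(p,q)$. Truncate a sweepout of a genus $G$ splitting near its ends and apply Lemma \ref{minmax} with $k=1$. We get a family over $[0,1]$ with all areas less than $C$, in which $A_0^+$ and $A_1^-$ are small.

Define $f_\pm$ as before. Then $f_+(0)<0$ and $f_-(1)<0$, so neither of the open sets $\{f_+>0\}$ and $\{f_->0\}$ is all of $[0,1]$. By connectedness, some $z$ lies in both sets or in neither. Let $\eps$ be the colouring given by Proposition \ref{functions}(a) at $z$.

If $z$ lies in both sets, then $s(\eps)$ is $1$ on one column and $-1$ on another, so each of the $p$ disjoint rows contains a mixed edge. If $z$ lies in neither, then each of the $q$ disjoint columns contains a mixed edge. In both cases $G\ge\nu(\eps)\ge\min(p,q)$. This completes the proof of Theorem \ref{main}. \qed

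\end{document}
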